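\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thr]{Remark}

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\til}[1]{\widetilde{#1}}
\DeclareMathOperator{\diam}{diam}

\title{Comparison of Green functions for perturbations of the fractional Laplacian by counting jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y_t$ be a symmetric pure jump L\'evy process in $\Rd$. Assume that its L\'evy density is bounded away from the origin and that, near the origin, it differs from the isotropic $\alpha$-stable one by $O(|x|^{\varrho-d})$, $\varrho>0$. Grzywny and Ryznar showed that the Green functions of the two processes are comparable on bounded Lipschitz domains. We give a short proof which uses no Harnack inequality, boundary Harnack principle, 3G inequality or known estimate of the stable Green function. One argument gives both bounds for all $d\ge1$ and $0<\alpha<2$, and it applies to every bounded connected open set.
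\end{abstract}

\section{Introduction}

This paper gives an elementary proof of the comparison theorems of Grzywny and Ryznar \cite{GR}. They concern symmetric L\'evy processes whose L\'evy density is an integrable perturbation of $\til\nu(x)=\mathcal{A}|x|^{-d-\alpha}$, $0<\alpha<2$. Here $\mathcal A=\mathcal A(d,\alpha)$ is chosen so that $\til\nu$ belongs to the isotropic stable process $\til X_t$ with characteristic exponent $|\xi|^\alpha$. We write $\til G_D$ for the Green function of $\til X_t$ in an open set $D$.

The model case is the relativistic stable process. Ryznar \cite{R} showed that its Green function in a bounded $C^{1,1}$ set is comparable with $\til G_D$, and Chen and Song \cite{CS} gave another proof by a Girsanov transform and a conditional gauge theorem. Kim and Lee \cite{KL} reached bounded $\kappa$-fat sets through a generalized 3G inequality. Kim and Song \cite{KS} treated the truncated stable process in roughly connected sets of that kind. We prove the following two statements. For Lipschitz $D$ they are Theorems 1.1 and 1.2 of \cite{GR}.

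\begin{thr}\label{main1}
Let $d\ge1$ and let $D\subset\Rd$ be bounded, open and connected. Let $Y_t$ be a symmetric pure jump L\'evy process with L\'evy density $\nu^Y$, and put $\sigma=\til\nu-\nu^Y$. If $\sigma\ge0$ and, for some $c,\varrho>0$, we have $\sigma(x)\le c|x|^{\varrho-d}$ when $|x|\le1$, then
\begin{equation}\label{goal}
C^{-1}\til G_D(x,y)\le G^Y_D(x,y)\le C\til G_D(x,y),\qquad x,y\in D,
\end{equation}
where $C=C(d,\alpha,D,\varrho,c)$.
\end{thr}

In the second statement $\sigma$ may change sign.

\begin{thr}\label{main2}
Let $D$ be bounded, open and connected, and keep the notation above. If $|\sigma(x)|\le c|x|^{\varrho-d}$ when $|x|\le1$, and $\sup_{|x|>1}\nu^Y(x)<\infty$, then \eqref{goal} holds with $C=C(d,\alpha,D,\varrho,\sigma)$.
\end{thr}

The earlier proofs start from sharp estimates of $\til G_D$. In Lipschitz sets these are due to Jakubowski \cite{J} and rest on the boundary Harnack principle. In \cite{GR} they serve to bound the terms of a perturbation formula. The case $d=1\le\alpha$ of the first theorem is handled separately there, and the second theorem requires a new boundary Harnack principle for a perturbed process.

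We sort the paths by their jumps instead. Fix $\gamma$ with $1/(\alpha+\varrho)<\gamma<1/\alpha$ and a small $\delta>0$. As long as the $n$-th largest jump of a path is at most $\delta n^{-\gamma}$ for every $n$, the likelihood ratio of the two processes stays bounded, because $\gamma(\alpha+\varrho)>1$. When this condition fails for some $n$, the process has just made a jump whose law has a bounded density. The rest of the path then contributes at most a multiple of $E^x\tau_D\,E^y\tau_D$ to the Green function, where $\tau_D$ is the exit time. The multiples are summable in $n$ because $\gamma\alpha<1$. Finally, $E^x\tau_D\,E^y\tau_D$ is dominated by either Green function.

Several ingredients come from earlier work. Splitting off a compound Poisson process, comparing mean exit times, cutting the time integral and absorbing a product of mean exit times are taken from \cite{R} and \cite[Lemmas 2.2, 2.4, Theorem 3.1]{GR}. The lower bound needed for the absorption is called Property A in \cite{GR}. It is known through intrinsic ultracontractivity \cite{K,G}, which Chen and Wang \cite{CW} proved with no regularity of the boundary. Our direct proof of it uses a finite cover by small sets, as they do. The likelihood ratio is classical \cite[Section 33]{S} and underlies \cite{CS}. Estimating the effect of a large jump by the supremum of the jump density is familiar from heat kernel bounds \cite{BGK}. What appears to be new is the use of the thresholds $\delta n^{-\gamma}$, which replaces the 3G inequality and all the boundary estimates. We prove every ingredient, assuming only textbook facts on L\'evy processes.

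Section 2 contains the notation, the lemmas on exit times and Property A. In Section 3 we prove a one-sided estimate for an arbitrary bounded open set and deduce both theorems.

\section{Preliminaries}

Fix a nonempty bounded open set $D\subset\Rd$ and numbers $\varrho,M>0$. Let $\LL$ be the class of symmetric pure jump L\'evy processes with a L\'evy density $\nu$ such that
\[
|\nu(z)-\til\nu(z)|\le M|z|^{\varrho-d}\ \ (0<|z|\le1),\qquad
\sup_{|z|>1}\nu(z)+\int_{|z|>1}\nu(z)\,dz\le M .
\]
We take $M$ so large that $\til X\in\LL$. \emph{All constants depend only on $d,\alpha,\varrho,M$ and $D$}, and the value of $C$ may vary. A superscript, or a tilde for $\til X$, indicates the process when necessary. Functions on $D$ are extended by zero.

Choose a constant $\delta\in(0,1)$ so small that for every process in $\LL$,
\begin{equation}\label{low}
\nu(z)\ge\tfrac12\til\nu(z)\ge1,\qquad 0<|z|\le2\delta .
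\end{equation}
The definition of $\LL$ and \eqref{low} give, for $X,Y\in\LL$,
\begin{gather}
\int|\nu^X-\nu^Y|\le C,\qquad
\nu^Y(z)\le\big(1+C|z|^{\alpha+\varrho}\big)\nu^X(z)\quad(0<|z|\le\delta),\label{ratio}\\
\sup_{|z|>r}\nu^Y(z)\le Cr^{-d-\alpha},\qquad
\int_{|z|>r}\nu^Y(z)\,dz\le Cr^{-\alpha}\quad(0<r\le\delta).\label{tail}
\end{gather}

Let $X\in\LL$. By \eqref{low} its characteristic exponent is at least
\[
\psi(\xi)=\frac12\int_{|z|\le\delta}(1-\cos(\xi\cdot z))\,\til\nu(z)\,dz .
\]
We have $\psi(\xi)\ge\frac12|\xi|^\alpha-C$, and $\psi(\xi)>0$ for $\xi\ne0$. By Fourier inversion $X$ has continuous transition densities satisfying
\begin{equation}\label{sup}
p(t,x)\le h(t):=(2\pi)^{-d}\int e^{-t\psi(\xi)}d\xi<\infty,
\end{equation}
and $h(t)\to0$ as $t\to\infty$. For open $U$ put $\tau_U=\inf\{t>0:X_t\notin U\}$. If $|D|h(t_0)\le1/2$, the Markov property gives $P^x(\tau_D>kt_0)\le2^{-k}$. Hence
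\begin{equation}\label{L}
E^x\tau_D\le L:=2t_0,\qquad x\in D.
\end{equation}

The killed semigroup is $P^D_tf(x)=E^x[t<\tau_D;f(X_t)]$, $x\in D$. Its density and the Green function are, for $x,y\in D$,
\begin{align*}
p_D(t,x,y)&=p(t,y-x)-E^x[\tau_D<t;\,p(t-\tau_D,y-X_{\tau_D})],\\
G_D(x,y)&=\int_0^\infty p_D(t,x,y)\,dt .
\end{align*}
We work mostly with the Green operator
\[
G_Df(x)=\int_DG_D(x,y)f(y)\,dy=E^x\int_0^{\tau_D}f(X_t)\,dt,\qquad x\in D.
\]
Throughout, $f$ is a bounded nonnegative Borel function on $D$. Since $X$ is symmetric, Hunt's switching identity \cite[Chapter II, Theorem 5]{B} says that $\int_Dg\,P^D_tf=\int_Df\,P^D_tg$ for Borel $g\ge0$. Taking $g=1$ and integrating in $t$ we get
\begin{equation}\label{dual}
\int_DG_Df=\int_Df(y)\,E^y\tau_D\,dy .
\end{equation}

The first lemma is only needed to remove exceptional null sets at the very end. Its proof is of a standard kind, cf.\ \cite[Chapter 2]{CZ}.

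\begin{lem}\label{everywhere}
Let $X,Y\in\LL$ and $x\in D$. If $G^Y_D(x,y)\le CG^X_D(x,y)$ for almost every $y\in D$, then this holds for every $y\in D$.
\end{lem}

\begin{proof}
Consider either process. By the strong Markov property,
\[
P^D_{t-\eps}[p(\eps,y-\cdot)](x)=p(t,y-x)-E^x[\tau_D\le t-\eps;\,p(t-\tau_D,y-X_{\tau_D})],
\]
which tends to $p_D(t,x,y)$ as $\eps\downarrow0$. Thus $g=p_D(t,x,\cdot)$ satisfies $0\le g\le h(t)$. For $0<\eps<s$ the switching identity gives
\[
P^D_{t+s-\eps}[p(\eps,y-\cdot)](x)=\int_D p(\eps,y-z)\,P^D_{s-\eps}g(z)\,dz .
\]
The right side is continuous in $y$. It differs from $P^D_sg(y)$ by at most $h(t)P^y(\tau_D\le\eps)$, which tends to $0$ locally uniformly in $D$. So $p_D(t+s,x,\cdot)$ equals $P^D_sg$ and is continuous on $D$. Integrating in time, we see that $v=G_D(x,\cdot)$ is lower semicontinuous on $D$ and $P^D_sv\le v$. Now Fatou's lemma and the absolute continuity of the law of $X_s$ give, for every $y\in D$,
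\begin{align*}
v^Y(y)&\le\liminf_{s\downarrow0}E^y[s<\tau^X_D;v^Y(X_s)]\\
&\le C\liminf_{s\downarrow0}E^y[s<\tau^X_D;v^X(X_s)]\le Cv^X(y).\qedhere
\end{align*}
\end{proof}

Our main tool is the following decomposition. Let $j$ be a symmetric function with $0\le j\le\nu^X$, and let $\lambda\in(0,\infty)$ satisfy $\lambda\ge\int j$. Then $X$ can be realized as
\begin{equation}\label{split}
X_t=Z_t+\sum_{k:\,S_k\le t}\xi_k .
\end{equation}
Here $Z$ is a symmetric pure jump L\'evy process with L\'evy density $\nu^X-j$, and $S_1<S_2<\dots$ are the arrival times of a Poisson process of rate $\lambda$. Each $\xi_k$ has the law $\lambda^{-1}j(z)\,dz$, with the missing mass, if any, placed at $0$. The process $Z$, the Poisson process and $\xi_1,\xi_2,\dots$ are independent. We call \eqref{split} the \emph{splitting by} $(j,\lambda)$.

\begin{lem}\label{exit}
Let $X,Y\in\LL$, let $U\subset D$ be open and let $x\in U$. For every splitting of $X$,
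\begin{equation}\label{clock}
\lambda^{-1}P^x(S_1<\tau^Z_U)\le E^x\tau^X_U\le(\lambda^{-1}+L)\,P^x(S_1<\tau^Z_U).
\end{equation}
Moreover,
\begin{equation}\label{means}
E^x\tau^Y_U\le C\,E^x\tau^X_U .
\end{equation}
\end{lem}

\begin{proof}
Since $X=Z$ before $S_1$, we have $S_1\wedge\tau^X_U=S_1\wedge\tau^Z_U$. The time $S_1$ is exponential and independent of $Z$. Hence $\{S_1<\tau^X_U\}\subset\{S_1<\tau^Z_U\}$ up to a null set, and
\[
E^x(S_1\wedge\tau^X_U)=\lambda^{-1}E^x\big(1-e^{-\lambda\tau^Z_U}\big)=\lambda^{-1}P^x(S_1<\tau^Z_U).
\]
By the strong Markov property and \eqref{L},
\[
0\le E^x\tau^X_U-E^x(S_1\wedge\tau^X_U)\le L\,P^x(S_1<\tau^X_U)\le L\,P^x(S_1<\tau^Z_U).
\]
This proves \eqref{clock}. Next put $\lambda=1+\int|\nu^X-\nu^Y|$. Split $X$ by $((\nu^X-\nu^Y)_+,\lambda)$ and $Y$ by $((\nu^Y-\nu^X)_+,\lambda)$. In both cases $Z$ has the L\'evy density $\nu^X\wedge\nu^Y$, so the probability in \eqref{clock} is the same. Thus \eqref{means} holds with the factor $1+\lambda L$, which is bounded by \eqref{ratio}.
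\end{proof}

In view of \eqref{dual}, the next lemma is the integrated form of the inequality $E^x\tau_D\,E^y\tau_D\le CG_D(x,y)$. It is the only place where connectedness is used.

\begin{lem}[Property A]\label{A}
If $D$ is connected and $X\in\LL$, then
\[
E^x\tau_D\int_DG_Df\le C\,G_Df(x),\qquad x\in D.
\]
\end{lem}

\begin{proof}
Put $u=G_Df$. By \eqref{low} we may split $X$ by $j=\one_{B(0,\delta)}$ and $\lambda=|B(0,\delta)|$. Then $\xi_1$ is uniform on $B(0,\delta)$. Let $U\subset D$ be open and $x\in U$. On $\{S_1<\tau^Z_U\}$ we have $Z_{S_1}\in U$, and either $S_1<\tau^X_D$ or $X_{S_1}\notin D$, in which case $u(X_{S_1})=0$. The strong Markov property, followed by \eqref{clock} and \eqref{means}, yields
\begin{equation}\label{onejump}
u(x)\ge E^x[S_1<\tau^Z_U;\,u(Z_{S_1}+\xi_1)]
\ge C^{-1}E^x\til\tau_U\,\inf_{w\in U}\int_{B(w,\delta)}u .
\end{equation}

Write $D$ as a union of nonempty open sets $U_1,\dots,U_N$ of diameter less than $\delta/2$. If $U_i$ meets $U_k$, then $U_k\subset B(w,\delta)$ for all $w\in U_i$. Integrate \eqref{onejump} over $U=U_i$. As $\int_{U_i}E^x\til\tau_{U_i}\,dx$ is a positive constant, we get $\int_{U_k}u\le C\int_{U_i}u$. Since $D$ is connected, any two of the sets are joined by a chain in which neighbours intersect. Therefore
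\[
\int_Du\le C\min_i\int_{U_i}u\le C\inf_{w\in D}\int_{B(w,\delta)}u .
\]
It remains to apply \eqref{onejump} with $U=D$, and \eqref{means}.
\end{proof}

\section{Comparability of the Green functions}

Both bounds in \eqref{goal} will follow from one estimate, valid for any two processes in $\LL$ and any bounded open set $D$.

\begin{thr}\label{general}
For $X,Y\in\LL$ and $x\in D$,
\[
G^Y_Df(x)\le C\,G^X_Df(x)+C\,E^x\tau^Y_D\int_DG^Y_Df .
\]
\end{thr}

\subsection{Proof of Theorem \ref{general}}

Put $\gamma=1/(\alpha+\varrho/2)$ and $r_n=\delta n^{-\gamma}$ for $n\ge1$. Then
\begin{equation}\label{gamma}
\sum_{n\ge1}r_n^{\alpha+\varrho}<\infty\qquad\text{and}\qquad\alpha\gamma<1 .
\end{equation}
Let $A_t$ be the set of c\`adl\`ag paths which, for every $n\ge1$, have fewer than $n$ jumps of length greater than $r_n$ during $(0,t]$. For such a path the $n$-th largest of the jumps in $(0,t]$ has length at most $r_n$. On $A_t$ the law of $Y$ is dominated by that of $X$.

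\begin{lem}\label{density}
For $0<t\le1$ and every measurable functional $F\ge0$ of the path on $[0,t]$,
\[
E^x[Y\in A_t;\,F(Y)]\le C\,E^xF(X).
\]
\end{lem}

\begin{proof}
Let $X^\eps$ and $Y^\eps$ be the compound Poisson processes, started at $x$, formed by the jumps of $X$ and $Y$ of length greater than $\eps$. On the event that $Y^\eps$ has exactly $k$ jumps in $(0,t]$, their times $s_1<\dots<s_k$ and values $z_1,\dots,z_k$ have the joint density
\[
\exp\Big(-t\int_{|z|>\eps}\nu^Y(z)\,dz\Big)\prod_{i=1}^k\nu^Y(z_i),\qquad |z_i|>\eps .
\]
The same formula with $\nu^X$ holds for $X^\eps$. For a path in $A_t$, arrange the $z_i$ by decreasing length and apply \eqref{ratio}. The ratio of the two densities is then at most
\[
\exp\Big(\int|\nu^X-\nu^Y|\Big)\prod_{n\ge1}\big(1+Cr_n^{\alpha+\varrho}\big),
\]
which is bounded by a constant, by \eqref{ratio} and \eqref{gamma}. Since $Y\in A_t$ implies $Y^\eps\in A_t$, we obtain
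\[
E^x[Y\in A_t;\,F(Y^\eps)]\le E^x[Y^\eps\in A_t;\,F(Y^\eps)]\le C\,E^xF(X^\eps).
\]
By symmetry the small jumps need no compensation, so $X^\eps_s\to X_s$ and $Y^\eps_s\to Y_s$ in probability as $\eps\to0$. This proves the lemma when $F\ge0$ is a bounded continuous function of finitely many coordinates. The inequality between the two finite measures passes to cylinder sets by regularity, and to all measurable sets by the monotone class theorem.
\end{proof}

We turn to the remaining paths. Write $\tau=\tau^Y_D$ and $u=G^Y_Df$. Put $T_0=1$, and for $n\ge1$ let $T_n$ be the time of the $n$-th jump of $Y$ of length greater than $r_n$. If $Y\notin A_t$, then $T_n\le t$ for some $n\ge1$. Hence for all $t>0$,
\[
1\le\one_{\{t<1,\ Y\in A_t\}}+\sum_{n\ge0}\one_{\{T_n\le1,\ T_n\le t\}} .
\]
Multiply by $\one_{\{t<\tau\}}f(Y_t)$, integrate in $t$ and take expectations. We apply Lemma \ref{density} to the first term and the strong Markov property at $T_n$ to the others. This gives
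\begin{equation}\label{sum}
u(x)\le C\,G^X_Df(x)+\sum_{n\ge0}I_n,\qquad
I_n=E^x[T_n\le1,\ T_n<\tau;\ u(Y_{T_n})].
\end{equation}
By the Markov property at time $1/2$ and \eqref{sup},
\begin{equation}\label{I0}
I_0\le P^x(\tau>\tfrac12)\,h(\tfrac12)\int_Du\le2h(\tfrac12)\,E^x\tau\int_Du .
\end{equation}

Now fix $n\ge1$ and put
\[
j(z)=\nu^Y(z)\one_{\{|z|>r_n\}},\qquad\lambda_n=\int j,\qquad b_n=\sup j .
\]
By \eqref{low}, $\lambda_n>0$. In the splitting of $Y$ by $(j,\lambda_n)$ we have $T_n=S_n$. Up to a null set, the event in $I_n$ is contained in
\[
H=\{S_1<\tau^Z_D\}\cap\{S_n-S_1\le1\}.
\]
The variable $S_n-S_1$ is a sum of $n-1$ independent exponential times of rate $\lambda_n$, and is independent of $(S_1,Z)$. So \eqref{clock} gives
\[
P^x(H)\le\lambda_nE^x\tau\cdot\frac{\lambda_n^{n-1}}{(n-1)!}.
\]
The jump $\xi_n$ is independent of the pair $(\one_H,\,Y_{S_n}-\xi_n)$, and its density is at most $b_n/\lambda_n$. Integrating with respect to $\xi_n$ first, we get
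\begin{equation}\label{In}
I_n\le E^x[H;\,u(Y_{S_n})]\le P^x(H)\,\frac{b_n}{\lambda_n}\int_Du
\le\frac{b_n\lambda_n^{n-1}}{(n-1)!}\,E^x\tau\int_Du .
\end{equation}
By \eqref{tail}, $b_n\le Cn^{\gamma(d+\alpha)}$ and $\lambda_n\le Cn^{\alpha\gamma}$. Since $n!\ge(n/e)^n$ and $\alpha\gamma<1$,
\[
\sum_{n\ge1}\frac{b_n\lambda_n^{n-1}}{(n-1)!}
\le\sum_{n\ge1}n^{1+\gamma d}\big(Cn^{\alpha\gamma-1}\big)^n<\infty .
\]
Inserting \eqref{I0} and \eqref{In} into \eqref{sum} proves Theorem \ref{general}.\qed

\subsection{Proof of Theorems \ref{main1} and \ref{main2}}

Let $D$ be connected and $X,Y\in\LL$. By \eqref{dual}, \eqref{means} and Lemma \ref{A},
\[
E^x\tau^Y_D\int_DG^Y_Df\le C\,E^x\tau^X_D\int_DG^X_Df\le C\,G^X_Df(x).
\]
So Theorem \ref{general} gives $G^Y_Df(x)\le CG^X_Df(x)$ for all $f$ and all $x\in D$. Hence, for each $x\in D$,
\[
G^Y_D(x,y)\le C\,G^X_D(x,y)
\]
for almost every $y\in D$, and by Lemma \ref{everywhere} for every $y\in D$. The roles of $X$ and $Y$ may be exchanged. Taking $X=\til X$, we obtain \eqref{goal} for every $Y\in\LL$, with $C=C(d,\alpha,D,\varrho,M)$.

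Under the hypotheses of Theorem \ref{main1} we have $0\le\nu^Y\le\til\nu$, so $Y\in\LL$ for some $M=M(d,\alpha,c)$. Under those of Theorem \ref{main2} the function $\nu^Y$ is bounded on $\{|z|>1\}$, and it is integrable there because it is a L\'evy density. So $Y\in\LL$ for some $M=M(d,\alpha,\varrho,\sigma)$. Both theorems follow, with the stated dependence of the constants.\qed

\begin{rem}
Connectedness can be dropped if $\nu^Y\wedge\til\nu\ge a>0$ on a ball $B(0,R)$ with $R>\diam D$. Indeed, use $j=a\one_{B(0,R)}$ and $\lambda=\int j$ in the proof of Lemma \ref{A}. Then \eqref{onejump} holds with $R$ in place of $\delta$, and for $U=D$ the infimum equals $\int_Du$. This gives Property A for $Y$ and $\til X$, with a constant depending also on $a$ and $R$. In particular, \eqref{goal} holds for the relativistic stable process in every bounded open set.
\end{rem}

\end{document}
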